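\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Agglomerative Clustering of Growing Squares and Balls\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted points grow into squares at speeds proportional to their weights. Two squares that touch are replaced by one square of their combined weight, placed at their center of mass. The best known algorithm for computing the resulting hierarchy, due to Castermans, Speckmann, Staals, and Verbeek, takes $O(n\alpha(n)\log^5 n)$ time.

We give a deterministic algorithm that takes $O(n\log n)$ time and $O(n)$ space, which is optimal in the algebraic computation tree model. The same bounds hold for disks, and for the balls of any fixed semialgebraic norm in any fixed dimension. For planar squares under arbitrary insertions and deletions, we also lower the amortized cost per update from $O(\alpha(n)\log^5 n)$ to $O(\alpha(n)\log^3 n)$.
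\end{abstract}

\section{Introduction}

Weighted data is often shown on a map by drawing a symbol, or \emph{glyph}, at each location, with a size that reflects its weight. If the glyphs keep their size on the screen while the user zooms out, they grow relative to the map and run into each other. Replacing colliding glyphs by one larger glyph keeps the picture readable, and the replacements over all zoom levels form a hierarchical clustering. This clustering has to be recomputed whenever the user filters the data, which led Castermans, Speckmann, Staals, and Verbeek~\cite{cssv18} to ask for a fast algorithm. For $n$ squares in the plane they achieved $O(n\alpha(n)\log^7 n)$ time, where $\alpha$ is the inverse Ackermann function. Their journal version~\cite{cssv22} takes $O(n\alpha(n)\log^5 n)$ time and $O(n\log n\log\log n)$ space, and we know of no later improvement.

We show that the complexity of the problem is $\Theta(n\log n)$, and that this remains true for other shapes and in higher dimensions.

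\paragraph{Formal problem statement.}
Fix a dimension $d$ and a norm $\|\cdot\|$ on $\R^d$ whose unit ball is semialgebraic, that is, defined by a Boolean combination of polynomial inequalities. The maximum norm gives squares and cubes, and the Euclidean norm gives disks and balls. The input is a list $P$ of $n$ points $p\in\R^d$ with weights $w_p>0$. A \emph{cluster} $A\subseteq P$ has weight, center, and glyph at time $t\ge0$ given by
\[
 w_A=\sum_{p\in A}w_p,\qquad c_A=\frac1{w_A}\sum_{p\in A}w_p\,p,\qquad
 A(t)=\{x\in\R^d:\|x-c_A\|\le tw_A\}.
\]
We start at $t=0$ with singleton clusters. Whenever the glyphs of two current clusters intersect, the clusters are \emph{merged} into their union. The new glyph may overlap others, so one collision can start a cascade of merges at a single instant. The task is to list the merges in order, marking those before which time advances. A marked merge of $A$ and $B$ happens at time $\|c_A-c_B\|/(w_A+w_B)$. For the maximum norm in the plane this is the problem of~\cite{cssv18}, up to the unit of time.

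We use a real RAM with the four arithmetic operations and comparisons, without roots or rounding. We do not assume general position. Hidden constants depend only on $d$ and the norm, and logarithms have base~2.

\paragraph{Related Work.}
The algorithms in~\cite{cssv18,cssv22} rest on a kinetic data structure for disjoint squares that allows arbitrary insertions and deletions. Castermans, Speckmann, and Verbeek~\cite{csv19} describe a quadtree-based alternative aimed at practical performance. We are not aware of an earlier subquadratic worst-case bound for disks. The \emph{first} collision among growing disks can be found in $O(n\log n)$ time~\cite{formann}. Barba et al.~\cite{barba} merge convex hulls or bounding boxes until they are disjoint, in a setting without growth.

In the elimination problem of Funke, Krumpe, and Storandt~\cite{fks}, one of two colliding glyphs disappears and the other is unchanged. Ahn et al.~\cite{ahn} solve it in $O(n\log^{d+2}n)$ time for cubes and in $O(n^{5/3+\eps})$ expected time for disks. Their methods do not handle merges, and ours does not handle elimination.

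\paragraph{Results.}
We compute the clustering deterministically in $O(n\log n)$ time and $O(n)$ space, for every $d$ and every norm as above. The running time is optimal (Theorem~\ref{thm:main}). The main tool is a meldable priority queue for geometric conditions that, once true, stay true. It has logarithmic amortized cost in every fixed dimension (Theorem~\ref{thm:alarms}).

This algorithm does not support arbitrary deletions. For that more general problem we give a separate structure for planar squares, with $O(\alpha(n)\log^3 n)$ amortized time per update, $O(\log^2 n)$ query time, and $O(n\log n)$ space (Theorem~\ref{thm:dynamic}). It improves the update time and the space of~\cite{cssv22}, but we do not claim that it is optimal.

\paragraph{The Main Idea.}
A merged glyph contains both of its parts at all later times, so each cluster sweeps out a nested family of balls. We use this twice. First, the whole simulation can be driven by $O(n)$ \emph{alarms}, each of which asks to be told when a cluster reaches some fixed target. Section~\ref{sec:geometry} provides the geometry for this, and Section~\ref{sec:algorithm} the algorithm. Second, nestedness makes alarms cheap. We bundle them by simplicial partitions~\cite{matousek} and open a bundle when the cluster first touches its simplex. A simplex that has been touched stays touched. Hence an opened bundle that still holds an unreached target has its simplex crossed by the current state of the cluster, and few simplices are crossed at once. Section~\ref{sec:alarms} turns this into a logarithmic bound. The bundles are organized by the logarithmic method~\cite{bentleysaxe}; reinserting the contents of a cell into such a structure is an idea that also appears in Chan's dynamic convex hulls~\cite{chan}. Section~\ref{sec:dynamic} deals with arbitrary deletions.

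\section{Geometric Properties}\label{sec:geometry}

Coinciding input points merge at time $0$. We find them by sorting, and assume from now on that $P$ consists of $n\ge2$ distinct points. After rescaling the norm, which only rescales time, there is an integer constant $\beta\ge1$ with $\|x\|\le\|x\|_\infty\le\beta\|x\|$ for all $x$.

The first observation is the two-ball case of the circle covering theorem of Goodman and Goodman~\cite{goodman}.

\begin{observation}\label{obs:nested}
Suppose that $A(t_0)$ and $B(t_0)$ intersect, and let $Z=A\cup B$. For all $t\ge t_0$,
\[
 \|c_Z-c_A\|=\frac{w_B}{w_A+w_B}\|c_A-c_B\|\le t_0w_B\le t(w_Z-w_A),
\]
and hence $A(t)\subseteq Z(t)$.
\end{observation}

In particular, from its creation onward a cluster has all its points inside its glyph. It also follows that the outcome of a cascade is unique. Two merges of disjoint pairs commute, and if $A$ intersects both $B$ and $C$, then either merge can be continued to $A\cup B\cup C$. By Newman's lemma, all orders of merging end in the same partition.

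A \emph{target} is a tuple $\gamma=(x,\rho,\omega,s)$ with $x\in\R^d$ and $\rho,\omega,s\ge0$. Cluster $A$ \emph{reaches} $\gamma$ at time $t$ if
\[
 \|c_A-x\|\le \rho+t(w_A+\omega)\qquad\text{and}\qquad tw_A\ge s .
\]
For example, $A(t)$ intersects $B(t)$ exactly when $A$ reaches $\gamma_B=(c_B,0,w_B,0)$ at time $t$. Observation~\ref{obs:nested} and the triangle inequality give the following.

\begin{observation}\label{obs:monotone}
The times at which $A$ reaches $\gamma$ form a nonempty closed ray. If $A$ reaches $\gamma$ at time $t_0$, and $Z\supseteq A$ arises from $A$ by merges at times at most $t$, where $t\ge t_0$, then $Z$ reaches $\gamma$ at time $t$.
\end{observation}

Next we build a static graph on which clusters find each other. It is a variant of the well-separated pair decomposition, similar in spirit to a net-tree~\cite{hpm}. In a tree with leaf set $P$, let $P_v$ be the set of leaves below node $v$. A node counts as its own ancestor.

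\begin{lemma}\label{lem:skeleton}
In $O(n\log n)$ time and $O(n)$ space we can build a rooted tree with leaf set $P$ and $O(n)$ nodes, each with at most two children, together with a matching on its nodes whose edges we call \emph{links}. Each node $v$ has a point $x_v\in P_v$ and a \emph{scale} $s_v$, and the following hold.
\begin{enumerate}
\item[(i)] Leaves have scale $0$, scales do not decrease towards the root, and $\|a-x_v\|\le s_v$ for all $a\in P_v$.
\item[(ii)] For all distinct $a,b\in P$ there is a link $uu'$ with $a\in P_u$, $b\in P_{u'}$, $s_u=s_{u'}$, and $4s_u\le\|a-b\|\le10\beta s_u$.
\item[(iii)] Given $b\in P$ and $\rho\ge0$, the highest ancestor of $b$ with scale at most $\rho$, denoted $\mathrm{anchor}(b,\rho)$, can be found with $O(\log n)$ operations, using $\rho$ only in comparisons with scales.
\end{enumerate}
\end{lemma}

\begin{proof}
For any fixed $\delta>0$, Callahan and Kosaraju~\cite{ck} compute in $O(n\log n)$ time and $O(n)$ space a binary tree with leaf set $P$ and $O(n)$ pairs of nodes with two properties. Any distinct $a,b\in P$ have a pair $\{y,y'\}$ with $a\in P_y$ and $b\in P_{y'}$. For every pair, the diameters of $P_y$ and $P_{y'}$ are at most $\delta$ times the distance between these sets. By equivalence of norms we may measure in the maximum norm, and we take $\delta=1/(8\beta)$. Choose $x_v\in P_v$ arbitrarily and let $s_v$ be the diameter of $P_v$ in the maximum norm. This tree satisfies~(i).

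Any tree satisfying (i) can be prepared for (iii) in linear time. Decompose it into heavy paths stored in arrays. A query walks up over the tops of $O(\log n)$ paths and performs a binary search in one of them.

For each pair $\{y,y'\}$ let $\sigma=\|x_y-x_{y'}\|_\infty/(8\beta)$, so that $s_y,s_{y'}\le\sigma$. The node $z=\mathrm{anchor}(x_y,\sigma)$ of the original tree is an ancestor of $y$, and it is not the root. Subdivide the edge above $z$ by a new node with scale $\sigma$ and point $x_z$. Do the same for $y'$, and link the two new nodes. New nodes on a common edge are ordered by scale, which preserves~(i). For $a\in P_y$ and $b\in P_{y'}$ we have $(8\beta-2)\sigma\le\|a-b\|_\infty\le(8\beta+2)\sigma$, so $6\sigma\le\|a-b\|\le10\beta\sigma$. This proves~(ii). Finally, we prepare the new tree for~(iii).
\end{proof}

The tree edges and the links form a graph of bounded degree, the \emph{skeleton}. Let $\kappa=11\beta$. Cluster $A$ \emph{guards} node $v$ at time $t$ if it reaches the target $\gamma_v=(x_v,\kappa s_v,0,s_v)$. This means that $A(t)$ has radius at least $s_v$ and lies within distance $\kappa s_v$ of $x_v$.

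\begin{lemma}\label{lem:packing}
If $A_i$ guards $v$ at time $t_i$ for $i=1,\dots,k$, and the glyphs $A_i(t_i)$ are pairwise disjoint, then $k\le(\kappa+2)^d$.
\end{lemma}

\begin{proof}
If $s_v=0$, all the glyphs contain $x_v$, so $k\le1$. Otherwise each glyph contains a ball of radius $s_v$ that lies in the ball of radius $(\kappa+2)s_v$ around $x_v$. Compare volumes.
\end{proof}

\begin{lemma}\label{lem:path}
Let $A$ and $B$ be disjoint clusters, created no later than time $t$, such that $w_B\le w_A$ and $A(t)$ intersects $B(t)$. Let $a\in A$, $b\in B$, and $v=\mathrm{anchor}(b,tw_B)$. At time $t$,
\begin{enumerate}
\item[(i)] $B$ guards every node on the tree path from $b$ to $v$, and
\item[(ii)] $A$ guards every node on some skeleton path from $a$ to $v$ or to the parent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:skeleton}(i), a cluster guards a node $y$ if its radius is at least $s_y$ and some point of $P_y$ is within distance $10\beta s_y$ of its glyph. Since $b\in B(t)$, this gives~(i).

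For (ii), let $uu'$ be the link for $a,b$ from Lemma~\ref{lem:skeleton}(ii). We have $\|a-b\|\le2tw_A+2tw_B\le4tw_A$, so $s_u=s_{u'}\le tw_A$. Thus $A$ guards every node from $a$ up to $u$. We cross the link to $u'$ and distinguish two cases.

If $s_{u'}\le tw_B$, then $v$ is an ancestor of $u'$, and we walk up to $v$. Each node $y$ on this walk has $s_{u'}\le s_y\le tw_A$, and $b\in P_y$ is within distance $\|a-b\|\le10\beta s_y$ of $A(t)$.

If $s_{u'}>tw_B$, then $u'$ is a proper ancestor of $v$, and we walk down to the parent of $v$. Each node $y$ on this walk has $tw_B<s_y\le tw_A$, and $b\in P_y$ is within distance $2tw_B<2s_y$ of $A(t)$.
\end{proof}

\section{A Kinetic Algorithm for Growing Glyphs}\label{sec:algorithm}

We first list the data structures, then describe how the algorithm reacts to an event, and finally prove that it is correct and fast.

\subsection{The Data Structure}

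\paragraph{Alarms.}
An \emph{alarm} is a target together with a current cluster, its \emph{owner}. When clusters merge, the new cluster inherits their alarms. We maintain a \emph{clock}, initially $0$, and a collection of \emph{pending} alarms under three operations.
\begin{itemize}
\item $\textsc{Set}(A,\gamma)$ adds an alarm with owner $A$ and target $\gamma$.
\item $\textsc{Meld}(A,B)$ replaces two clusters, whose glyphs must intersect at the clock time, by their union.
\item $\textsc{Step}$ may be called if some alarm is pending. It moves the clock from its value $t_0$ to some $t_1\ge t_0$ such that no pending alarm is reached by its owner at any time in $[t_0,t_1)$. It then removes and returns a possibly empty set of alarms that their owners reach at time $t_1$. We say that these alarms \emph{fire}.
\end{itemize}
We prove the following theorem in Section~\ref{sec:alarms}.

\begin{theorem}\label{thm:alarms}
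Let $N\ge n$ be given. These operations can be implemented deterministically so that any sequence with at most $N$ calls to \textsc{Set} contains $O(N)$ calls to \textsc{Step}, and takes $O(N\log N)$ time and $O(N)$ space. Whether a given cluster reaches a given target at the clock time can be tested in $O(1)$ time.
\end{theorem}

The test in the last sentence lets us check whether two glyphs intersect, and compare the radius of a glyph with a scale.

\paragraph{Registrations.}
Each cluster $A$ has a representative $b_A\in A$, chosen arbitrarily when $A$ is created. A union--find structure returns the current cluster of any point in $O(\log n)$ time. Each skeleton node $v$ has a list $L_v$ of points, initially empty. A cluster \emph{is registered at} $v$ if it contains a point of $L_v$. Registrations are thus inherited under merges without any work.

\subsection{Handling an Alarm}

We use \emph{node alarms}, with targets $\gamma_v$, and \emph{glyph alarms}, with targets $\gamma_B$. Each alarm remembers the node or cluster that defined it. A glyph alarm is not updated when $B$ later merges. We start by calling $\textsc{Set}(\{p\},\gamma_p)$ for every leaf $p$, where $\gamma_p$ is the target of that node. While alarms are pending, we call \textsc{Step} and handle the fired alarms one by one. Below, $t$ is the clock time and $A$ is the current cluster that contains the owner of the fired alarm. By Observation~\ref{obs:monotone}, $A$ reaches the target.

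\paragraph{Merging two clusters.}
We report the merge and call \textsc{Meld}, which creates a cluster $Z$. Let $v=\mathrm{anchor}(b_Z,tw_Z)$. For each current cluster $A'\ne Z$ that is registered at $v$ or at the parent of $v$, we call $\textsc{Set}(A',\gamma_Z)$.

\paragraph{A glyph alarm $\gamma_B$.}
Let $B'$ be the current cluster containing $B$. If $B'\ne A$, we merge $A$ and $B'$. This is allowed because $A(t)$ intersects $B(t)\subseteq B'(t)$.

\paragraph{A node alarm $\gamma_v$.}
If $A$ is registered at $v$, we do nothing. Otherwise, if $A(t)$ intersects the glyph of a current cluster registered at $v$, we merge $A$ with one such cluster. If neither applies, $A$ \emph{signs in} at $v$:
\begin{enumerate}
\item Append $b_A$ to $L_v$.
\item Call $\textsc{Set}(A,\gamma_u)$ for every skeleton neighbor $u$ of $v$.
\item Call $\textsc{Set}(A,\gamma_{A'})$ and $\textsc{Set}(A',\gamma_A)$ for every current cluster $A'\ne A$ that is registered at $v$ or at a neighbor of $v$.
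\end{enumerate}
In all three cases, the cluster containing $A$ ends up registered at $v$.

\subsection{Running the Simulation}

\begin{lemma}\label{lem:count}
Every list $L_v$ receives $O(1)$ entries, and the algorithm sets $O(n)$ alarms.
\end{lemma}

\begin{proof}
When $A$ signs in at $v$, it guards $v$, and its glyph is disjoint from the glyphs of all clusters registered at $v$. By Observation~\ref{obs:nested}, these contain the glyphs that earlier clusters had when they signed in at $v$. So the glyphs at the moments of signing in are pairwise disjoint, and Lemma~\ref{lem:packing} bounds their number by a constant. Hence there are $O(n)$ sign-ins and at most $n-1$ merges, and each sets $O(1)$ alarms.
\end{proof}

\begin{lemma}\label{lem:detect}
Suppose that all fired alarms have been handled. Let $t$ be at least the clock time, and suppose that no pending alarm is reached by its owner at time $t$. Then the glyphs of the current clusters are pairwise disjoint at time $t$.
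\end{lemma}

\begin{proof}
We use the assumption in this form: if an alarm was set for a subcluster of a current cluster $A$, and $A$ reaches its target at time $t$, then the alarm has fired and has been handled.

Suppose that a current cluster $A$ guards, at time $t$, every node on a skeleton path that starts at a leaf $a\in A$. We claim that $A$ is registered at all these nodes. The alarm for the leaf was set at the start, so it has been handled, and $A$ is registered at the leaf. If $A$ is registered at some node of the path, then a subcluster of $A$ signed in there and set an alarm for the next node. That alarm has been handled too. The claim follows by induction.

Now suppose that distinct current clusters $A$ and $B$ intersect at time $t$, where $w_B\le w_A$. Let $v=\mathrm{anchor}(b_B,tw_B)$. By Lemma~\ref{lem:path} and the claim, some $B_0\subseteq B$ has signed in at $v$, and some $A_0\subseteq A$ has signed in at $v$ or at its parent. We show that an alarm $\gamma_B$ was set for a subcluster of $A$.

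If the later of the two sign-ins took place after $B$ was created, then $B$ was a current cluster at that moment, and step~3 of that sign-in set such an alarm. This is always the case when $B$ is a singleton.

Otherwise both sign-ins preceded the merge that created $B$, say at clock time $t_1\le t$. Since $B_0$ guarded $v$ when it signed in, $s_v\le t_1w_B\le tw_B$. Hence $\mathrm{anchor}(b_B,t_1w_B)=v$, and that merge set $\gamma_B$ for the cluster then containing $A_0$.

Since $A$ reaches $\gamma_B$ at time $t$, this alarm has been handled. Its owner and $B$ then lie in a common cluster, which contradicts $A\ne B$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed dimension and every fixed semialgebraic norm, the agglomerative clustering of $n$ growing glyphs can be computed deterministically in $O(n\log n)$ time and $O(n)$ space. In the algebraic computation tree model $\Omega(n\log n)$ time is necessary, even for unit weights.
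\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count} we can apply Theorem~\ref{thm:alarms} with $N=O(n)$. So the algorithm terminates, and the alarm operations take $O(n\log n)$ time and $O(n)$ space. The skeleton is built within the same bounds. Each fired alarm needs $O(\log n)$ further time, for $O(1)$ union--find operations and at most one anchor query.

We merge only clusters whose glyphs intersect at the clock time. When \textsc{Step} moves the clock from $t_0$ to $t_1>t_0$, Lemma~\ref{lem:detect} shows that the glyphs are disjoint throughout $[t_0,t_1)$. Thus no merge is late. When no alarms remain, the lemma applies to arbitrarily large $t$, so only one cluster is left.

For the lower bound, place $n$ given numbers on a coordinate axis with unit weights. The first merge joins a closest pair, and so decides whether the numbers are distinct. This needs $\Omega(n\log n)$ time~\cite{benor}.
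\end{proof}

\section{Efficient Maintenance of Alarms}\label{sec:alarms}

We now prove Theorem~\ref{thm:alarms}. The proof uses only two facts about reaching: it is a semialgebraic relation, and it satisfies Observation~\ref{obs:monotone}.

\subsection{Grouping the Alarms}

A hyperplane \emph{crosses} a relatively open simplex if it meets the simplex but does not contain it.

\begin{theorem}[Matou\v{s}ek~\cite{matousek}]\label{thm:partition}
Let $D\ge2$ be fixed, let $S$ be a set of $m$ points in $\R^D$, and let $g$ be an integer with $2\le g<m$. Then $S$ can be partitioned into classes of size at least $g$ and less than $2g$, each contained in a relatively open simplex (possibly unbounded or of lower dimension), such that every hyperplane crosses at most $C_D(m/g)^{1-1/D}$ of the simplices. If $m/g$ is bounded by a constant, the classes and simplices can be computed deterministically in $O(m)$ time.
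\end{theorem}

We apply this theorem after linearization, as is standard in range searching~\cite{am}. Call a set of targets \emph{mixed} for $(A,t)$ if, at time $t$, cluster $A$ reaches some but not all of its members.

\begin{lemma}\label{lem:groups}
There is a constant integer $r\ge2$ for which the following holds with $\eps=1/(6\log(er))$. Any $m\ge2r$ alarms can be divided in $O(m)$ time into at most $r$ \emph{groups}, each of size at least $m/r$. Each group has a \emph{cell}, a semialgebraic set of targets of constant description size that contains the targets of the group. For every $(A,t)$, the groups with mixed cells hold at most $\eps m$ alarms in total.
\end{lemma}

\begin{proof}
By quantifier elimination~\cite{bpr}, whether $A$ reaches $\gamma$ at time $t$ is determined by the signs of a constant number $k$ of fixed polynomials in $(c_A,w_A,t,\gamma)$. Let $\phi(\gamma)$ be the vector of all monomials in $\gamma$ that occur in them. For fixed $(A,t)$, each polynomial is an affine function of $\phi(\gamma)$. Map the $i$th alarm, with target $\gamma$, to the point $(\phi(\gamma),i)\in\R^D$. The last coordinate only serves to make the points distinct.

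Apply Theorem~\ref{thm:partition} with $g=\lceil m/r\rceil$. This gives at most $r$ groups, with sizes between $m/r$ and $3m/r$. The cell of a group is the set of all targets $\gamma$ such that $(\phi(\gamma),z)$ lies in its simplex for some $z\in\R$. If the cell is mixed, then one of the $k$ affine functions does not have constant sign on the simplex, and its zero set is a hyperplane that crosses the simplex. So the mixed groups hold at most $k\,C_Dr^{1-1/D}\cdot3m/r=3kC_Dr^{-1/D}m$ alarms. As $k$ and $D$ do not depend on $r$, this is at most $\eps m$ once $r$ is large enough.
\end{proof}

\subsection{The Queues}

\paragraph{Blocks.}
Let $\lambda=\max\{2r,\lceil\log N\rceil\}$. The alarms of a cluster are stored in a list of \emph{blocks}, its \emph{queue}. We \emph{build} a block on $m\ge1$ alarms in $O(m)$ time as follows. If $m\ge\lambda$, the block is \emph{large}, and we divide it into groups by Lemma~\ref{lem:groups}. Otherwise it is \emph{small}, and each alarm forms its own group, whose cell consists of just its target.

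After it is built, a block only loses whole groups, and it is discarded when it becomes empty. Let $|X|$ be the current number of alarms in block $X$, and call $\lfloor\log|X|\rfloor$ its \emph{rank}. To \emph{tidy} a queue, we repeatedly discard two blocks of equal rank and build one block on their alarms, until all ranks differ. A tidy queue has at most $\log N+1$ blocks, and its small blocks hold fewer than $4\lambda$ alarms together. It therefore has $O(\log N)$ groups.

\paragraph{Keys.}
The \emph{key} of a group with cell $\Delta$ and owner $A$ is
\[
 \tau(A,\Delta)=\inf\{t\ge0: A\text{ reaches some }\gamma\in\Delta\text{ at time }t\}.
\]
The key of a queue is the smallest key of its groups. A global binary heap stores the nonempty queues by key.

We never compute a key numerically. We represent it by the $O(1)$ numbers that describe $A$ and $\Delta$. The clock is $0$ or a former key, and is represented in the same way. Comparing two such times, or testing whether a cluster reaches a target at such a time, means evaluating one of a fixed finite list of first-order formulas over the reals on $O(1)$ numbers. After eliminating the quantifiers once and for all, this takes $O(1)$ arithmetic operations and comparisons. Centers, weights, and cells do not depend on the clock, so these representations never nest.

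\paragraph{Operations.}
\textsc{Set} builds a block on the new alarm and adds it to the queue. \textsc{Meld} computes the new center and weight and concatenates the two queues. \textsc{Step} takes a group of globally smallest key $\tau$, moves the clock to $\tau$ if it is less than $\tau$, and \emph{opens} the group. That is, it removes the group from its block and tests each of its alarms. The alarms that the owner reaches at the clock time fire. The others, if any, are \emph{released}: we build a new block on them and add it to the same queue.

Every operation ends by tidying the affected queue, recomputing its key from all its groups, and updating the global heap. No alarm is reached before the key of its group, so \textsc{Step} meets its specification. A group of a small block always fires when it is opened, because its key is attained by Observation~\ref{obs:monotone}. Thus only large blocks release alarms.

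\subsection{Analyzing the Number of Releases}

Fix any finite sequence of operations with at most $N$ calls to \textsc{Set}. Let $F$ be the number of releases, where an alarm counts once for each block that releases it. Let $W$ be the total size of all blocks at the moments they are built. We bound each of these quantities in terms of the other.

\begin{lemma}\label{lem:releases}
$F\le\eps W+N(\log N+1)$.
\end{lemma}

\begin{proof}
Call an alarm \emph{ripe} if its owner reaches it at the clock time. A ripe alarm stays ripe by Observation~\ref{obs:monotone}, and an alarm is not ripe when it is released. The \emph{end} of a block is the moment it is discarded, or the end of the sequence if it is never discarded. Consider the release of an alarm from a block $X$. Call the release \emph{useful} if the alarm becomes ripe before the end of $X$, and \emph{wasted} otherwise. Note that an alarm released from $X$ has the same owner as $X$ until it fires or $X$ ends.

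A pending alarm becomes ripe at most once. This happens at the start of a \textsc{Step} or a \textsc{Meld}, and just before that its queue is tidy. Every block that usefully released the alarm is in that queue at that moment. So each alarm has at most $\log N+1$ useful releases.

It remains to show that a large block $X$ built on $m$ alarms makes at most $\eps m$ wasted releases. Let $Z$ be its owner and $t$ the clock time at its end. At time $t$, cluster $Z$ reaches none of the alarms in these releases. There are finitely many of them, and each is reached on a closed ray of times. So there is a time $t'>t$ at which $Z$, with its center and weight held fixed, still reaches none of them.

Consider an opened group of $X$ with cell $\Delta$, and let $A\subseteq Z$ be its owner when it was opened. Then $\tau(A,\Delta)\le t<t'$, so $A$ reaches some target in $\Delta$ at time $t'$. By Observation~\ref{obs:monotone}, so does $Z$. Hence every group that made a wasted release has a cell that is mixed for the single pair $(Z,t')$. By Lemma~\ref{lem:groups}, these groups held at most $\eps m$ alarms.
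\end{proof}

\begin{lemma}\label{lem:work}
$W\le3F\log(er)+O(N\log N)$.
\end{lemma}

\begin{proof}
Let $M$ be the total size of the blocks built while tidying, so that $W\le N+F+M$. Consider the potential $\Phi=\sum_X|X|\log|X|$, summed over all current blocks. It starts at $0$ and never exceeds $N\log N$. Adding a singleton block or concatenating queues does not change it.

Combining two blocks of equal rank, with sizes $x\le y<2x$, raises $\Phi$ by
\[
 x\log\frac{x+y}{x}+y\log\frac{x+y}{y}\ \ge\ x+y\log\frac32\ \ge\ \frac{x+y}2 .
\]
So tidying raises $\Phi$ by at least $M/2$ in total.

We view the opening of a group as first splitting it off its block and then deleting the alarms that fire. Splitting a group of size $g$ off a large block of current size $y$ lowers $\Phi$ by at most $g\log(ey/g)$. This is at most $g\log(er)$, because $y\le rg$ by Lemma~\ref{lem:groups}. The sizes of the opened groups add up to at most $F+N$. Deleting one alarm from any block, including a small one, lowers $\Phi$ by at most $\log N+2$, and this happens at most $N$ times. Therefore
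\[
 M/2\ \le\ N\log N+(F+N)\log(er)+N(\log N+2),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alarms}]
Since $3\eps\log(er)=1/2$, Lemmas~\ref{lem:releases} and~\ref{lem:work} give $F\le F/2+O(N\log N)$. Hence $F$ and $W$ are both $O(N\log N)$. This bounds the time spent on building blocks, discarding them, and scanning opened groups.

At most $N$ calls to \textsc{Step} open a group of a small block, since each fires an alarm. Every other call opens a group of at least $\lambda/r$ alarms, so there are at most $r(F+N)/\lambda=O(N)$ of them. There are also at most $N$ calls to \textsc{Set} and $n-1$ calls to \textsc{Meld}. Each operation spends $O(\log N)$ further time on the list of blocks, the key of the queue, and the global heap. Finally, each pending alarm is in exactly one group, and each group has a cell of constant size, so the space is $O(N)$.
\end{proof}

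\section{Arbitrary Insertions and Deletions}\label{sec:dynamic}

If squares may be deleted at will, nestedness is lost. The structures of~\cite{cssv18,cssv22} handle this case by linking the nodes of two range trees, with polylogarithmically many certificates per node. We keep their use of range trees and kinetic tournaments~\cite{aks}, but observe that one tree with $O(1)$ certificates per node suffices.

\begin{theorem}\label{thm:dynamic}
A set of disjoint growing squares in the plane can be maintained under insertions and deletions so that the first intersection is detected. Starting from the empty set, $m$ updates with at most $n$ squares present at any time take $O(m\alpha(n)\log^3n)$ time, including all kinetic events. The structure uses $O(n\log n)$ space and tests in $O(\log^2n)$ time whether a query square meets a current square.
\end{theorem}

\begin{proof}
Say that a center $p$ is \emph{above} a center $q\neq p$ if $p_y-q_y\ge|p_x-q_x|$. In that case their squares intersect exactly when the top side of $q$ is at least as high as the bottom side of $p$. Every pair is related in this way, either in the given coordinates or with the axes swapped, and we keep one copy of the structure for each choice. Put $\xi=y+x$ and $\eta=y-x$. Then $p$ is above $q$ exactly when $q$ precedes $p$ in both lexicographic orders $(\xi,\eta)$ and $(\eta,\xi)$.

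Store the centers in the leaves of a weight-balanced \emph{primary} tree, in the first order. Each internal node has a weight-balanced \emph{secondary} tree on the centers below it, in the second order. In that tree, centers from the left subtree of the primary node are red and the others are blue. Each secondary node stores two \emph{winners} among its leaves: the red square with the highest top side and the blue square with the lowest bottom side. These are maintained by kinetic tournaments. Ties go to the faster square and then by index, and simultaneous events are processed bottom-up.

Each internal secondary node has one more certificate. It states that the top side of the red winner of its left child is lower than the bottom side of the blue winner of its right child, if both exist. Every blue center on the right is above every red center on the left. Conversely, any pair with $p$ above $q$ occurs in this way, at the nodes where $p$ and $q$ are separated in the two trees. So one of these certificates fails exactly when such a pair first intersects. All failure times are kept in a heap. There are $O(n\log n)$ nodes and certificates.

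The centers above a query center are the blue centers of $O(\log^2n)$ secondary nodes, and possibly one primary leaf. Those below it are found likewise with red centers. A query inspects the corresponding winners and that leaf.

For the update time we use a standard fact~\cite{mehlhorn}: during $m'$ updates to an initially empty weight-balanced tree of size at most $n$, the rotated nodes have $O(m'\log n)$ leaves below them in total. After a primary rotation we rebuild the $O(1)$ affected secondary trees by inserting their centers one at a time. Thus there are $O(m\log n)$ secondary updates in all, and they touch $O(m\log^2n)$ nodes.

Regard the nodes of a secondary rotation as new, and let $k_v$ be the number of squares ever stored below the secondary node $v$. Applying the same fact to the secondary trees gives $\sum_vk_v=O(m\log^2n)$. Each winner of $v$ follows the envelope of at most $k_v$ segments in the time--height plane. The envelope of $k$ segments has $O(k\alpha(k))$ pieces~\cite{hs}. Cutting the lifetime of $v$ after every $n$ insertions, we find that its winners change $O(k_v\alpha(n))$ times. Each touched node and each change of a winner affects $O(1)$ certificates, at a cost of $O(\log n)$ each.
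\end{proof}

\section{Conclusion and Future Work}

Growing squares, disks, and balls of any fixed semialgebraic norm can be clustered in $\Theta(n\log n)$ time and linear space. The constants that come from linearization and simplicial partitions are large, and we make no claim about practical speed. The main question left open is whether arbitrary insertions and deletions of squares can be supported in $O(\log n)$ amortized time. Our optimal bound also does not cover rules under which a glyph can shrink away from space that it occupied. Examples are the elimination problem and merge rules that add areas instead of widths.

\begin{thebibliography}{99}\small

\bibitem{aks} P.~K. Agarwal, H.~Kaplan, and M.~Sharir. Kinetic and dynamic data structures for closest pair and all nearest neighbors. \emph{ACM Trans. Algorithms} 5(1), 2008.

\bibitem{am} P.~K. Agarwal and J.~Matou\v{s}ek. On range searching with semialgebraic sets. \emph{Discrete Comput. Geom.} 11:393--418, 1994.

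\bibitem{ahn} H.-K. Ahn, S.~W. Bae, J.~Choi, M.~Korman, W.~Mulzer, E.~Oh, J.-w. Park, A.~van Renssen, and A.~Vigneron. Faster algorithms for growing prioritized disks and rectangles. In \emph{Proc. ISAAC}, 2017. arXiv:1704.07580.

\bibitem{barba} L.~Barba, A.~Beingessner, P.~Bose, and M.~Smid. Computing covers of plane forests. arXiv:1311.4860, 2013.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{benor} M.~Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. STOC}, 80--86, 1983.

\bibitem{bentleysaxe} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms} 1(4):301--358, 1980.

\bibitem{ck} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM} 42(1):67--90, 1995.

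\bibitem{cssv18} T.~Castermans, B.~Speckmann, F.~Staals, and K.~Verbeek. Agglomerative clustering of growing squares. In \emph{Proc. LATIN}, 260--274, 2018. arXiv:1706.10195.

\bibitem{cssv22} T.~Castermans, B.~Speckmann, F.~Staals, and K.~Verbeek. Agglomerative clustering of growing squares. \emph{Algorithmica} 84(1):216--233, 2022.

\bibitem{csv19} T.~Castermans, B.~Speckmann, and K.~Verbeek. A practical algorithm for spatial agglomerative clustering. In \emph{Proc. ALENEX}, 2019.

\bibitem{chan} T.~M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM} 57(3), 2010.

\bibitem{formann} M.~Formann. Weighted closest pairs. In \emph{Proc. STACS}, 1993.

\bibitem{fks} S.~Funke, F.~Krumpe, and S.~Storandt. Crushing disks efficiently. In \emph{Proc. IWOCA}, 2016.

\bibitem{goodman} A.~W. Goodman and R.~E. Goodman. A circle covering theorem. \emph{Amer. Math. Monthly} 52:494--498, 1945.

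\bibitem{hpm} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35(5):1148--1184, 2006.

\bibitem{hs} S.~Hart and M.~Sharir. Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes. \emph{Combinatorica} 6(2):151--177, 1986.

\bibitem{matousek} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8:315--334, 1992.

\bibitem{mehlhorn} K.~Mehlhorn. \emph{Data Structures and Algorithms 1: Sorting and Searching}. Springer, 1984.

\end{thebibliography}

\end{document}
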